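# Additive social welfare evaluation under finite disagreement

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a version of Debreu's additive representation theorem for incomplete social criteria. Completeness is weakened to an ordinal axiom, $d$-Completeness, which is satisfied by the unanimity rule of any $d$ orderings. Every continuous, monotone, separable and $d$-complete quasi-ordering is the unanimity rule of $d$ additive welfare functions, outside a set of individuals whose size is bounded in terms of $d$ alone. Such a set cannot be avoided. For impartial criteria on variable populations, we obtain an exact characterization of multi-prioritarian criteria generated by $d$ functions, and we show that these functions are essentially unique.

## 1. Introduction

The usual argument for adding up transformed utilities rests on a theorem of Debreu (1960). If a social ordering is continuous and ignores unaffected individuals, then it is additive. The argument assumes that society can rank any two allocations. This is hard to accept when its members disagree about distribution, and Sen (2017) recommends working with the partial ranking on which they agree. Does separability still lead to additivity for such a ranking?

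Miyagishima, Uchida and Yoshida (2026) study this question. They characterize *multi-prioritarian* criteria, which accept a change when all members of a family of prioritarian welfare functions accept it. Their result assumes Continuous Divisible Completion, which requires the accepted differences of utility distributions to be cut out by a closed convex cone. Thus the linear structure that Debreu derives is assumed. The earlier theorem of Borie (2016) uses a solvability condition which, as they show, excludes different degrees of inequality aversion. Some condition is needed, since the standard axioms and ordinary continuity do not suffice (Remark 1).

In this paper, we show that it is enough for the disagreement to be finite. Suppose that the social criterion is the unanimity rule of $d$ views. The views may be arbitrary orderings, and only their unanimity rule is required to be continuous, monotone and separable. Then the views can be replaced by $d$ additive ones, except in comparisons that affect one of at most $R(d)$ exceptional individuals. The bound $R(d)$ does not depend on the size of the society. We use only one ordinal consequence of there being $d$ views, which we call *$d$-Completeness*. For $d=1$, it is completeness.

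The result concerns a single society. It uses no replication, mixture, solvability or cancellation axiom, and it requires neither impartiality nor inequality aversion. It therefore applies equally when the coordinates are states, dates or groups of commodities. The exceptional set is necessary, even for impartial and inequality averse criteria in arbitrarily large societies. It disappears when an impartial criterion is consistent across societies, and we then obtain an exact characterization.

Sections 2 and 3 present the model and the axioms. Section 4 contains the representation and uniqueness results, and Section 5 applies them to interpersonal comparability. Section 6 reviews related work. The propositions are proved in the Appendices.

## 2. The model

A society $N$ is a finite subset, with at least two members, of a countably infinite set of individuals. Each individual's situation is a vector in $\mathbb R^\ell$, and the set of allocations is $X_N=(\mathbb R^\ell)^N$. When $\ell=1$, allocations are utility vectors. Vectors are ordered coordinatewise.

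A *social criterion* assigns to each society a quasi-ordering $\succsim_N$ on $X_N$, that is, a reflexive and transitive relation. Its strict and symmetric parts are $\succ_N$ and $\sim_N$. An *ordering* is a complete quasi-ordering. The *unanimity rule* of a family of orderings is their intersection, and we use the same term for a family of functions that represent orderings.

For $\ell=1$, a quasi-ordering is *multi-prioritarian* if it is the unanimity rule of a family of functions $x\mapsto\sum_{i\in N}g(x_i)$, where each $g$ is continuous, strictly increasing and concave.

## 3. Axioms

All axioms but the last concern one society at a time. The first four are standard.

**Separability.** For every $K\subseteq N$, all allocations $x,y$ of $K$ and all allocations $z,w$ of $N\setminus K$, we have $(x,z)\succsim_N(y,z)$ if and only if $(x,w)\succsim_N(y,w)$.

**Continuity.** The set $\{(x,y)\mid x\succsim_N y\}$ is closed.

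**Monotonicity.** If $x\ge y$, then $x\succsim_N y$.

**Impartiality.** Every allocation is indifferent to each of its permutations among individuals.

*Strong Pareto* strengthens Monotonicity by requiring $x\succ_N y$ when $x\ge y$ and $x\ne y$. For $\ell=1$, *Pigou–Dalton* requires that a rank-preserving transfer from a better-off to a worse-off individual be a weak improvement.

The next axiom takes the place of completeness. Let $d$ be a positive integer.

**$d$-Completeness.** For all $x^0,\dots,x^d,y^0,\dots,y^d\in X_N$, if $x^i\succsim_N y^j$ whenever $i\ne j$, then $x^i\succsim_N y^i$ for some $i$.

Equivalently, among any $d+1$ benchmarks, one is redundant: an allocation that is at least as good as all the others is also at least as good as this one.

The unanimity rule of $d$ orderings satisfies the axiom. Otherwise, one ordering would object to two of the pairs, say $i$ and $j$, and would contain the cycle $y^i\succ x^i\succsim y^j\succ x^j\succsim y^i$. Taking $x^0=y^1$ and $x^1=y^0$ shows that $1$-Completeness is exactly completeness.

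The last axiom links different societies. It is not used in our main result.

**Existence Independence.** For all $N\subseteq M$, all $x,y\in X_N$ and every allocation $z$ of $M\setminus N$, we have $x\succsim_N y$ if and only if $(x,z)\succsim_M(y,z)$.

## 4. Additive representation under finite disagreement

Our main result is the following.

**Proposition 1.** *For every $d$, there is a number $R(d)$, independent of $N$ and $\ell$, with the following property. Suppose that $\succsim_N$ satisfies Separability, Continuity, Monotonicity and $d$-Completeness. Then there are a set $E\subseteq N$ with $|E|\le R(d)$ and continuous nondecreasing functions $g_{k,i}:\mathbb R^\ell\to\mathbb R$ such that, for all $x,y\in X_N$ that agree on $E$,*
$$
x\succsim_N y\iff\sum_{i\in N\setminus E}g_{k,i}(x_i)\ge\sum_{i\in N\setminus E}g_{k,i}(y_i)\quad\text{for }k=1,\dots,d.\tag{1}
$$

The proof has three stages. First, we fix a strict improvement for a few individuals and ask which small changes for the others can be added to it without losing acceptance. This defines a new relation, which is locally $(d-1)$-complete. An induction then shows that indifference between nearby allocations is governed by finitely many additive indices. Second, we use a bounded group of individuals to offset the changes of all the others, which extends this conclusion to distant allocations. Third, $d$-Completeness forces the accepted changes of the indices to form a convex cone with at most $d$ facets.

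**Remark 1.** Proposition 1 fails without $d$-Completeness, even if infinitely many additive functions are allowed. Let $\ell=1$, and let $x\succsim_N y$ if $x$ generalized Lorenz dominates $y$ or $\sum_i x_i\ge\sum_i y_i+1$. This relation is transitive, since generalized Lorenz dominance never lowers the total. It satisfies all the other axioms of Section 3.

For any four individuals, $(-1,\tfrac32,-1,\tfrac32)$ is accepted against the zero vector, whereas $(-1,\tfrac32,0,0)$ is not. By Impartiality, each additive function in a representation would be symmetric. It would therefore give the two comparisons the same sign. ∎

**Remark 2.** The bound must satisfy $R(d)\ge d-1$. Let $\ell=1$ and choose $d-1$ disjoint pairs of individuals. For $k<d$, let view $k$ evaluate the $k$th pair by twice its lower utility plus its higher utility. Let view $d$ add up the utilities of everyone else. The unanimity rule satisfies the hypotheses of Proposition 1 and Strong Pareto.

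Suppose that some pair avoids $E$. On this pair, each function in (1) has the symmetric form $g(s)+g(t)$. The indifferences $(0,4)\sim(1,2)$, $(1,4)\sim(2,2)$ and $(0,3)\sim(1,1)$ give $g(2)=g(3)$ for each such $g$, contrary to Strong Pareto. Our proof gives a much larger bound, and we do not determine the best one. ∎

Under Impartiality, the identity of the exceptional individuals is irrelevant.

**Proposition 2.** *Let $|N|\ge R(d)+2$. Suppose that $\succsim_N$ satisfies Separability, Continuity, Strong Pareto, Impartiality and $d$-Completeness. Then there are continuous nondecreasing functions $g_1,\dots,g_d$, whose sum is strictly increasing, such that*
$$
x\succsim_N y\iff\sum_{i\in N}g_k(x_i)\ge\sum_{i\in N}g_k(y_i)\quad\text{for }k=1,\dots,d\tag{2}
$$
*whenever $x$ and $y$ agree for at least $R(d)$ individuals. If $\ell=1$ and Pigou–Dalton holds, then every $g_k$ is concave.*

With Existence Independence, the representation covers all comparisons.

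**Proposition 3.** *For a social criterion, the following conditions are equivalent:*

1. *It satisfies Separability, Continuity, Strong Pareto, Impartiality, Existence Independence and $d$-Completeness.*
2. *It satisfies the first five of these axioms, and each $\succsim_N$ is the unanimity rule of $d$ orderings.*
3. *There are continuous nondecreasing functions $g_1,\dots,g_d$, whose sum is strictly increasing, such that (2) holds for all $N$ and all $x,y\in X_N$.*

*When these conditions hold and $\ell=1$, Pigou–Dalton holds if and only if every $g_k$ is concave.*

In the concave case, the criterion is multi-prioritarian, since the strictly increasing functions $g_k+\varepsilon(g_1+\dots+g_d)$, $\varepsilon>0$, define the same unanimity rule. Continuous Divisible Completion and invariance under replication of the population are then consequences of the axioms.

We next show that the views can be recovered from the criterion within a single society.

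**Proposition 4.** *Let $|N|>3d$, and suppose that (2) holds on $X_N$ with functions as in Proposition 2. If $g$ is continuous and $x\succsim_N y$ implies $\sum_i g(x_i)\ge\sum_i g(y_i)$, then $g$ is a constant plus a nonnegative combination of $g_1,\dots,g_d$. A representing family with the fewest members is unique up to relabeling and positive affine transformations of its members.*

**Remark 3.** The unaffected individuals in Proposition 2 cannot be dispensed with. For every $n=|N|\ge8$, we construct a $3$-complete quasi-ordering on $\mathbb R^N$ that satisfies the other axioms of that proposition and Pigou–Dalton, but is not multi-prioritarian.

Put $a=\log2$ and $b=-\log((n+1)/2)$. Let $\chi\ge0$ be smooth, vanish exactly at $0$, $a$ and $b$, and equal one outside a bounded interval. For small $\varepsilon>0$, both $g_1(t)=1-e^{-t}$ and $g_2=g_1+\varepsilon\chi$ are strictly increasing and concave. Write $G_k(x)=\sum_i g_k(x_i)$.

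The equations $G_1=G_2=0$ hold only at the zero vector and at the permutations of $x^*=(a,\dots,a,b)$. Call $x$ *central* if $|x_i|<\frac12$ for all $i$. By compactness, there is $\eta>0$ such that any $x$ with $|G_1(x)|+|G_2(x)|\le2\eta$ either is central or has $|x_i|>\frac12$ for all $i$. Define
$$
G_3=G_1+G_2+\max\{0,\eta-|G_1|-|G_2|\}
$$
at central allocations, and $G_3=G_1+G_2$ elsewhere. This function is continuous. Let $\succsim_N$ be the unanimity rule of $G_1$, $G_2$ and $G_3$.

Suppose that $G_k(x)\ge G_k(y)$ for $k=1,2$, but $G_3(x)<G_3(y)$. Then $y$ is central, $|G_1(y)|+|G_2(y)|<\eta$, and $|G_1(x)|+|G_2(x)|<2\eta$. Since the displayed expression is nondecreasing in $G_1$ and $G_2$, the allocation $x$ is not central. Hence $x_i\ne y_i$ for every $i$. Thus $G_3$ is redundant whenever someone is unaffected. Separability, Strong Pareto and Pigou–Dalton follow.

If $\succsim_N$ were multi-prioritarian, Proposition 4 applied to $n-1$ individuals would make each evaluation function a nonnegative combination of $g_1$ and $g_2$, up to a constant. This would give $x^*\succsim_N0$. However, $G_3(x^*)=0<\eta=G_3(0)$. ∎

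## 5. Interpersonal comparability of utility

Let $\ell=1$. *Translation-scale Full Comparability* requires each $\succsim_N$ to be invariant when a common constant is added to all utilities. *Cardinal Full Comparability* requires invariance under all common positive affine transformations. Miyagishima et al. (2026) study these conditions for criteria that are assumed to have a finitely generated additive representation. Proposition 3 allows us to start from axioms instead.

Put $\kappa_\theta(t)=(1-e^{-\theta t})/\theta$ for $\theta\ne0$, and $\kappa_0(t)=t$.

**Proposition 5.** *Suppose that a social criterion satisfies the conditions of Proposition 3. It satisfies Translation-scale Full Comparability if and only if every $g_k$ in (2) can be chosen of the form $\kappa_\theta$. It satisfies Cardinal Full Comparability if and only if it is utilitarian.*

In this setting, therefore, Maskin's (1978) characterization of utilitarianism remains true when completeness is weakened to $d$-Completeness for any finite $d$.

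## 6. Related Literature

The paper connects additive measurement with the theory of order dimension.

For complete preferences, the additive representation is due to Debreu (1960); see also Gorman (1968). Maskin (1978) and Blackorby et al. (2005) apply it to social evaluation. We use Debreu's theorem in Lemma E. Additivity can also be characterized by cancellation conditions involving arbitrarily many comparisons (Scott 1964; Fishburn 1992). Vind (2003) and Borie (2016) study additive representations of relations that need not be complete. For lotteries, Aumann (1962) and Dubra et al. (2004) obtain convexity from the independence axiom, which has no direct counterpart in a fixed society without risk.

The closest work is Miyagishima et al. (2026), from which we take the question and the framework. Their characterization allows infinite families of evaluation functions and has no exceptional individuals, but it assumes Continuous Divisible Completion. Ours derives additivity from ordinal axioms when disagreement is finite. Their uniqueness results compare representations across all societies, whereas Proposition 4 needs only one sufficiently large society. The permutation argument in the proof of Proposition 5 is theirs.

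The configuration excluded by $d$-Completeness is essentially the standard example of Dushnik and Miller (1941). Excluding it does not, in general, bound the number of orderings needed to represent a quasi-ordering. For instance, interval orders are $2$-complete and have unbounded dimension (Bogart et al. 1976). Ok (2002, 2026) and Candeal (2024) study finite dimension and finite multi-utility representations for general partial orders. Proposition 3 shows that, under our axioms, the standard example is the only obstruction.

## Appendix A: Proof of Proposition 1

### A.1 Conventions and tools

Until the final step, individual situations are restricted to a compact cube $J\subseteq\mathbb R^\ell$. Distances between allocations are measured in the maximum norm. The symbols $\vee$ and $\wedge$ denote coordinatewise maximum and minimum.

A *system* is a reflexive, closed and separable relation $\succsim$ on $J^N$ such that $x'\ge x\succsim y\ge y'$ implies $x'\succsim y'$. It need not be transitive. By Separability, it induces a system on every subset of $N$. To *delete* individuals is to pass to the system induced on the others.

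A *change* on $K\subseteq N$ is a pair $u=(a,b)\in J^K\times J^K$. Its *size* is $|K|$, and its *length* is the distance between $a$ and $b$. It is *accepted* if $a\succsim b$, and *rejected* otherwise. We write $-u=(b,a)$, and $u+v$ for the combination of changes on disjoint sets. A change $u$ is *neutral* if both $u$ and $-u$ are accepted, and *strict* if only $u$ is. Closedness, Separability and compactness give:

$(*)$ If $u$ is rejected, then so is $u+v$ for every sufficiently short change $v$ on other individuals.

A *$k$-crown* consists of $k$ pairs $(x^i,y^i)$ such that $x^i\succsim y^j$ if and only if $i\ne j$. A system is *$d$-complete at scale $\delta$* if it has no $(d+1)$-crown of diameter less than $\delta$. It is *locally $d$-complete* if this holds for some $\delta>0$. Here we allow $d=0$. Transitivity and completeness at scale $\delta$ likewise refer to sets of allocations of diameter less than $\delta$.

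An *index* with $m$ components is a map $\Phi(x)=\sum_i\phi_i(x_i)$, where each $\phi_i:J\to\mathbb R^m$ is continuous, nondecreasing, and normalized to vanish at some point. For an allocation of a subset, the sum runs over that subset. For $u=(a,b)$, put $\Phi(u)=\Phi(a)-\Phi(b)$.

Let $V$ be the linear span of the sets $\phi_i(J)$, and let $r=\dim V$. The index is *$T$-stable* if deleting at most $T$ individuals never changes $V$. Any index can be made $T$-stable by deleting at most $mT$ individuals, since the dimension can fall at most $m$ times.

We use the following published results.

- **Debreu (1960).** A continuous separable ordering on a product of three intervals, each of which affects some comparison, is represented by a sum of three continuous functions.
- **Browder (1960).** If $Z\subseteq\mathbb R^r$ is nonempty, compact and convex and $F:[0,1]\times Z\to Z$ is continuous, then $\{(t,z)\mid F(t,z)=z\}$ has a connected component that projects onto $[0,1]$.
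- **Steinitz lemma** (Grinberg and Sevast'yanov 1980). In an $r$-dimensional normed space, finitely many vectors of norm at most one that sum to zero can be ordered so that every partial sum has norm at most $r$.
- **Shapley–Folkman lemma** (Starr 1969). Every point in the convex hull of a finite sum of compact sets $A_i\subseteq\mathbb R^r$ is a sum of points $a_i\in\operatorname{conv}A_i$, with $a_i\in A_i$ for all but at most $r$ indices.
- **Tietze (1928) and Nakajima (1928).** A closed, connected and locally convex subset of $\mathbb R^r$ is convex.
- **Rockafellar (1970, Theorem 18.8).** A closed convex subset of $\mathbb R^r$ with nonempty interior is the intersection of its supporting half-spaces at the points where the supporting hyperplane is unique.

### A.2 Buffers

We first construct groups of individuals who can offset changes in an index.

**Lemma A.** *Let $\sigma$ map $\{z\in V\mid\|z\|\le2\rho\}$ continuously into $J^B$, and suppose that, for some $c\in V$,*
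$$
\|\Phi(\sigma(z))-c-z\|\le\rho\quad\text{for all }z.\tag{3}
$$
*For every path $\gamma:[0,1]\to V$ with $\|\gamma(t)\|\le\rho$, the set $\{(t,z)\mid\Phi(\sigma(z))=c+\gamma(t)\}$ contains a compact connected set that projects onto $[0,1]$. In particular, $\Phi(J^B)$ contains the ball of radius $\rho$ around $c$.*

*Proof.* Apply Browder's theorem to $F(t,z)=\gamma(t)+c+z-\Phi(\sigma(z))$. ∎

**Lemma B.** *Let $\Phi$ be $(T+r)$-stable. Outside any given $T$ individuals, there are a set $B$ of $r$ individuals and a continuous map $\sigma$ from a neighborhood of $0$ in $V$ into $J^B$ such that*
$$
\Phi(\sigma(z))-\Phi(\sigma(0))=z+o(\|z\|).
$$
*For some basis $e_1,\dots,e_r$ of $V$, we have $\sigma(z)\ge\sigma(0)$ whenever $z\in\operatorname{cone}(e_1,\dots,e_r)$. Moreover, for small $w\in V$, there are $\tau(w)\in J^B$ with*
$$
\tau(0)=\sigma(0),\qquad\Phi(\tau(w))-\Phi(\tau(0))=w,\qquad\lim_{w\to0}\tau(w)=\tau(0).
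$$

We call $(B,\sigma,\tau)$ a *small buffer*.

*Proof.* Parametrize each axis-parallel segment of $J$ by the varying coordinate plus the sum of the components of $\phi_i$. In this parameter, $\phi_i$ is Lipschitz, and so it is the integral of its derivative. Hence its derivatives at interior points of such segments span the same space as $\phi_i(J)$.

By stability, we can successively choose linearly independent derivatives $e_1,\dots,e_r$ belonging to distinct individuals outside the given set. Let $\sigma(\sum_k z_ke_k)$ move the $k$th individual from the chosen point by the parameter amount $z_k$. Then (3) holds with $c=\Phi(\sigma(0))$ for every small $\rho$. Lemma A with $\rho=\|w\|$ gives $\tau(w)$. ∎

**Lemma C.** *For each $r\ge1$, there is $T(r)$ with the following property. If $\Phi$ is $T(r)$-stable and $\dim V=r$, there are a norm on $V$, a set $B$ of at most $T(r)$ individuals, and a continuous map $\sigma$ satisfying (3) with $\rho=2r+2$, such that $\phi_i(J)$ has diameter at most $2$ for every $i\notin B$.*

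We call $B$ a *large buffer*.

*Proof.* Put $M_0=16\rho$, $M=9^rM_0$, $Q=2^{17^r}$ and $T(r)=(Q+1)M$. In any norm, the ball of radius $2$ is covered by $17^r$ balls of radius $\frac14$. Classify the nonempty compact subsets of the ball by the small balls that they meet. There are at most $Q$ classes, and two sets in one class are at Hausdorff distance at most $\frac12$.

An *arc* of individual $i$ is the restriction of $\phi_i$ to a segment in $J$. Its *shape* is the convex hull of the differences of its values. For a set $A$ and a linear functional $f$, let $h_A(f)=\max_Af$.

By stability, there is a compact, convex and symmetric neighborhood $\Omega_0$ of zero such that, after any $QM$ individuals are removed, the convex hull of the remaining shapes contains $3\Omega_0$. Call a compact, convex and symmetric set $\Omega\supseteq\Omega_0$ *good* if the following holds: for every $f$ with $h_\Omega(f)>h_{\Omega_0}(f)$, at least $M$ individuals have an arc whose shape $A$ satisfies $A\subseteq\Omega$ and $h_A(f)\ge h_\Omega(f)/2$. The set $\Omega_0$ is good.

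Let $\Omega$ be good, and take it as the unit ball. Suppose that $\phi_i(J)$ has diameter greater than $2$ for more than $QM$ individuals. Each of them has an arc of diameter exactly $2$, and $M$ of these arcs have shapes $A_1,\dots,A_M$ in one class. Put $\Omega'=\operatorname{conv}(\Omega\cup A_1\cup\dots\cup A_M)$. If $h_{\Omega'}(f)>h_\Omega(f)$, then for every $j$,
$$
h_{A_j}(f)\ge h_{\Omega'}(f)-h_\Omega(f)/2\ge h_{\Omega'}(f)/2.
$$
For the other functionals, the previous arcs suffice. Thus $\Omega'$ is good.

The set $\Omega'$ contains a point $v$ of norm $2$, and hence contains $\frac34v+\frac14\Omega$, which is disjoint from $\Omega$. Its volume is therefore at least $1+4^{-r}$ times that of $\Omega$. Starting from $\Omega_0$, all sets obtained in this way lie in one bounded set, so the process stops. For the final $\Omega$, at most $QM$ individuals have diameter greater than $2$. Hence $2\Omega\supseteq3\Omega_0$, and the condition defining goodness applies to every $f\ne0$.

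Use this norm, and take a $\frac14$-net of at most $9^r$ functionals in the dual unit sphere. For each $f$ in the net, choose $M_0$ arcs of diameter at most one whose endpoint differences $v_i$ satisfy $f(v_i)\ge\frac12$. All these arcs can be taken from distinct individuals. For every unit functional $f$, we then have $\sum_i|f(v_i)|\ge M_0/4=4\rho$. Consequently, the polytope
$$
P(z)=\Big\{\lambda\ \Big|\ 0\le\lambda_i\le1,\ \sum_i(\lambda_i-\tfrac12)v_i=z\Big\}
$$
is nonempty for $\|z\|\le2\rho$.

These polytopes vary continuously with $z$, and their edges have only finitely many directions. Choose a linear objective that is nonconstant in each of these directions. Its minimizer $\lambda(z)$ on $P(z)$ is unique, and hence continuous in $z$. Being a vertex, it has at most $r$ coordinates in $(0,1)$.

Let $\sigma(z)$ place individual $i$ at the fraction $\lambda_i(z)$ of the chosen segment. Each fractional coordinate causes an error of norm at most one relative to linear interpolation, so (3) holds for a suitable $c$. Finally, add to $B$ the other individuals of diameter greater than $2$, and hold them fixed. ∎

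### A.3 Short changes

**Lemma D.** *Let a system be $d$-complete at scale $\delta$, with $d\ge1$.*

1. *For any $L$, after at most $dL$ individuals are deleted, the system is transitive at some positive scale on every set of at most $L$ individuals.*
2. *Let $p$ be a strict change of length less than $\delta$. Declare a change $u$ on the other individuals accepted when $p+u$ is accepted. This defines a locally $(d-1)$-complete system.*

*Proof.* 1. Suppose that there are disjoint sets $K_0,\dots,K_d$, each carrying violations of transitivity of arbitrarily small diameter. Choose successively violations $x_j\succsim y_j\succsim z_j$, $x_j\not\succsim z_j$ on $K_j$. Let $\bar c_j=x_j\vee y_j\vee z_j$ and $\underline c_j=x_j\wedge y_j\wedge z_j$, and put
$$
X^j=(y_0,\dots,y_{j-1},x_j,\bar c_{j+1},\dots,\bar c_d),\qquad
Y^j=(y_0,\dots,y_{j-1},z_j,\underline c_{j+1},\dots,\underline c_d).
$$
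For $i\ne j$, we have $X^i\succsim Y^j$. Indeed, the comparison in block $\min\{i,j\}$ is accepted, the earlier blocks agree, and the later blocks weakly favor $X^i$.

If each violation is sufficiently small given the preceding ones, then $(*)$ gives $X^j\not\succsim Y^j$, and the diameter is less than $\delta$. This is impossible. It therefore suffices to delete a maximal disjoint family of such sets of size at most $L$.

2. The new relation is clearly a system. Write $p=(a,b)$, and suppose that it has $d$-crowns $(x^i,y^i)_{i=1}^d$ of arbitrarily small diameter. Let $\bar z$ and $\underline z$ be the coordinatewise maximum and minimum of the members of such a crown. Put
$$
X^i=(a,x^i),\quad Y^i=(b,y^i),\quad X^0=(b,\bar z),\quad Y^0=(a,\underline z).
$$
Then $X^0\ge Y^i$ and $X^i\ge Y^0$ for $i\ge1$. Since $-p$ is rejected, $(*)$ gives $X^0\not\succsim Y^0$ for a small enough crown. We obtain a $(d+1)$-crown of diameter less than $\delta$, a contradiction. ∎

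**Lemma E.** *Let a system be complete and transitive at scale $\delta$ on every set of at most $L+3$ individuals. After at most three individuals are deleted, there is a scalar index $G$ such that a sufficiently short change $u$ of size at most $L$ is accepted if and only if $G(u)\ge0$.*

*Proof.* Call $i$ *active* if some change on $\{i\}$ of length less than $\delta$ is rejected. If at most two individuals are active, delete them and take $G=0$.

Otherwise, choose three active individuals, labeled $1,2,3$. If $(a,b)$ is rejected, so is $(a\wedge b,a\vee b)$. Thus each of the three has an increasing segment $I_k\subseteq J$, of diameter less than $\delta$, whose upper endpoint is strictly better than its lower endpoint. Debreu's theorem gives a representation $f_1+f_2+f_3$ on $I_1\times I_2\times I_3$, with each $f_k$ nonconstant. We construct $G$ on the other individuals.

Let $s$ be a short change on one of them. By completeness, for each change $c$ within $I_1$, at least one of $s-c$ and $c-s$ is accepted. Both conditions are closed in $c$. By $(*)$ and completeness, each holds for one of the two changes between the endpoints of $I_1$. Since $I_1\times I_1$ is connected, $s-c$ is neutral for some $c$.

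By closedness and compactness, $f_1(c)\to0$ uniformly as the length of $s$ tends to zero. For short $s$, we can therefore choose a change $c_2$ within $I_2$ with $f_2(c_2)=f_1(c)$. By transitivity and Separability, if $u,v,w$ are changes on distinct individuals and $u-v$ and $v-w$ are neutral, then so is $u-w$. Hence $s-c_2$ is neutral. For any $c'$ within $I_1$, it follows that $s-c'$ is neutral if and only if $f_1(c')=f_1(c)$. Denote this number by $\gamma(s)$.

Fix $t_0\in I_1$ with $f_1(t_0)$ interior to $f_1(I_1)$. Consider at most $L+3$ sufficiently short steps, each moving one individual, which involve at most $L$ individuals and lead from $b$ to $a$. Offsetting each step within $I_1$ gives $(b,t_0)\sim(a,t)$, where $f_1(t_0)-f_1(t)$ is the sum of $\gamma$ over the steps. Thus $a\succsim b$ exactly when this sum is nonnegative, and $b\succsim a$ exactly when it is nonpositive.

In particular, $\gamma$ sums to zero around every small triangle. Define $g_i(a)$ by summing $\gamma$ along a fine subdivision of the segment from a base point to $a$. Two nearby segments can be joined by small triangles, so $\gamma(a,b)=g_i(a)-g_i(b)$ for short steps. Each $g_i$ is continuous and nondecreasing, and $G=\sum_i g_i$ has the required property. ∎

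The next lemma is the central step.

**Lemma F.** *There are numbers $m(d)$ and $R_0(d,L)$ with the following property. For every locally $d$-complete system, after at most $R_0(d,L)$ individuals are deleted, there is an index $\Phi$ with at most $m(d)$ components such that a sufficiently short change $u$ of size at most $L$ is neutral if and only if $\Phi(u)=0$.*

*Proof.* We use induction on $d$. For $d=0$, all short changes are accepted, so we take $\Phi=0$ and $m(0)=1$. For $d\ge1$, put
$$
k=m(d-1),\qquad s^*=2dk+1,\qquad m=m(d)=s^*k,
$$
$$
L'=L+m+3,\qquad R'=R_0(d-1,L')+L',\qquad T=s^*R'+m^2+1.
$$
Every deletion below is bounded in terms of these numbers. By Lemma D, we may assume that the system is $d$-complete at scale $\delta$, and transitive at scale $\delta$ on every set of at most $2L'$ individuals.

Call a strict change of size at most $L'$ and length less than $\delta$ a *pivot*. For each pivot $p$, apply Lemma D and the induction hypothesis. We obtain a set $E_p$ of at most $R'$ individuals, containing those of $p$, and an index $\Phi_p$ on the others with at most $k$ components. For sufficiently short $u$ of size at most $L'$ avoiding $E_p$,
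$$
p+u\text{ and }p-u\text{ are both accepted}\iff\Phi_p(u)=0.\tag{4}
$$

Given pivots $p_1,\dots,p_s$, let $N_j$ be the complement of $E_{p_1}\cup\dots\cup E_{p_j}$. Call the sequence *admissible* if, for each $j$:

- $p_j$ is a change on a subset of $N_{j-1}$;
- there are $T$ changes, on disjoint subsets of $N_j$, at which $\Phi_{p_1},\dots,\Phi_{p_{j-1}}$ vanish and $\Phi_{p_j}$ does not.

*Step 1. Every admissible sequence has fewer than $s^*$ terms.*

Suppose that $s=s^*$, and consider $\Phi=(\Phi_{p_1},\dots,\Phi_{p_s})$ on $N_s$. Remove at most $m^2$ individuals to make it $m$-stable. For each $j$, at least one of the $T$ changes avoids all individuals removed so far. The values of $\Phi$ at these changes form a triangular family, so $\dim V\ge s^*$.

Take a small buffer, and put $u(w)=(\tau(w),\tau(0))$ for $w$ in a fixed small ball. Choose a minimal set $I^+$ such that, on this ball, acceptance of $p_i+u(w)$ for all $i\in I^+$ implies its acceptance for all $i\le s$. By minimality, there are $w_j$ such that, for $i,j\in I^+$, the change $p_i+u(w_j)$ is accepted exactly when $i\ne j$.

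Write $p_i=(a_i,b_i)$, $a=(a_1,\dots,a_s)$ and $b=(b_1,\dots,b_s)$. The allocations
$$
X^j=(a,\tau(w_j)),\qquad Y^i=(a_{-i},b_i,\tau(0))
$$
form a crown of diameter less than $\delta$. Hence $|I^+|\le d$. Define $I^-$ in the same way for the changes $p_i-u(w)$. The allocations $X^i=(b_{-i},a_i,\tau(0))$ and $Y^j=(b,\tau(w_j))$ give $|I^-|\le d$.

Suppose that the blocks of a small $w\in V$ indexed by $I^+\cup I^-$ vanish. By (4) and the choice of these sets, all changes $p_i\pm u(w)$ are accepted. By (4) again, $w=0$. Thus $\dim V\le2dk<s^*$, a contradiction.

Now fix an admissible sequence, possibly empty, that cannot be extended. Put $\Phi=(\Phi_{p_1},\dots,\Phi_{p_s})$ on $N_s$. Call a pivot $(a,b)$ within $N_s$ *fragile* if there are $a'$ arbitrarily close to $a$ with $\Phi(a')=\Phi(a)$ and $a'\not\succsim b$.

*Step 2. After a bounded deletion, no fragile pivot remains.*

Suppose that there are $M=(d+1)(2(R'+T)+1)$ fragile pivots $q_j=(a_j,b_j)$ on disjoint sets. Choose $a_j'$ as in the definition, and put $u_j=(a_j',a_j)$. We take these changes short enough for (4) to apply to every $q_i$, and for each set $\{a_j,a_j',b_j\}$ to have diameter less than $\delta$.

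Fix $i$. If $j\ne i$ and $q_i+u_j$ is rejected, then either $u_j$ meets $E_{q_i}$ or $\Phi_{q_i}(u_j)\ne0$. The first happens for at most $R'$ values of $j$. The second happens for fewer than $T$ values, since otherwise $q_i$ would extend the admissible sequence.

A directed graph on $M$ vertices with out-degrees at most $R'+T$ has an independent set of size $d+1$. Thus there are $d+1$ indices among which $q_i+u_j$ is accepted whenever $i\ne j$. The allocations $X^j=(a_{-j},a_j')$ and $Y^i=(a_{-i},b_i)$ then form a $(d+1)$-crown of diameter less than $\delta$, which is impossible.

We therefore delete the individuals outside $N_s$ and those in a maximal disjoint family of fragile pivots. By a further bounded deletion, we make $\Phi$ $(L+m)$-stable.

*Step 3. A sufficiently short neutral change $u$ of size at most $L'$ satisfies $\Phi(u)=0$.*

By transitivity at scale $\delta$, the changes $p_i\pm u$ are accepted for every $i$. Apply (4).

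*Step 4. The case $V\ne\{0\}$.*

Let $(a,b)$ be a short change on $K$, with $|K|\le L$ and $\Phi(a)=\Phi(b)$. For each of the finitely many $K$, fix a small buffer outside $K$ and one further individual $i$ with $\phi_i$ nonconstant.

Put $a_t=b+t(a-b)$, and apply Lemma A to $\gamma(t)=\Phi(b)-\Phi(a_t)$ with small $\rho$. At $t=0$ and $t=1$, the only solution is $z=0$. The points $(a_t,\sigma(z))$ therefore form a connected set $\mathcal K$ that contains $\hat a=(a,\sigma(0))$ and $\hat b=(b,\sigma(0))$, and on which $\Phi$ is constant. Its diameter can be made to tend to zero uniformly with the length of $(a,b)$.

Let $e$ be a short increase for individual $i$ with $\Phi(e)\ne0$. By Step 3, none of the changes $(x,\hat b)+e$ with $x\in\mathcal K$ is neutral. If such a change is accepted, it is thus a pivot, and it is not fragile. Hence the set of $x\in\mathcal K$ for which it is accepted is open in $\mathcal K$. This set is also closed and contains $\hat b$, so it contains $\hat a$.

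Letting the length of $e$ tend to zero gives $a\succsim b$. By symmetry, $(a,b)$ is neutral. Together with Step 3, this proves the lemma in this case.

*Step 5. The case $V=\{0\}$.*

We show completeness by an argument in the spirit of Schmeidler (1971). Let $(a,b)$ be a rejected change of size at most $L'$ and length less than $\delta$. On the segment from $a\vee b$ to $a$, let $a^*$ be the last point with $a^*\succsim b$. If $(a^*,b)$ were strict, it would be a fragile pivot, since $\Phi=0$. Hence $b\succsim a^*\ge a$, and so $b\succsim a$. Lemma E now supplies the required index. ∎

### A.4 Arbitrary changes

In this subsection, the system is a $d$-complete quasi-ordering. Put $m=m(d)$, and take $\Phi$ from Lemma F with $L=2m$. By a bounded deletion, make it $T^*$-stable, where $T^*=3m+2\max_{1\le r\le m}T(r)$. This permits us to choose three small and two large buffers in succession.

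If $V=\{0\}$, all remaining allocations are indifferent by transitivity, and Lemmas G and H are immediate. We therefore assume that $r\ge1$.

**Lemma G.** *After a bounded deletion, $\Phi(x)=\Phi(y)$ implies $x\sim y$.*

*Proof.* Choose two disjoint small buffers, with maps $\tau$ and $\tau'$. Among the other individuals, choose a large buffer $B$, and use its norm. Let $N'$ be the set of individuals outside all three buffers.

*Step 1. An auxiliary relation.* By Lemma F, there is $\varepsilon>0$ such that
$$
(\tau(w),\tau'(0))\sim(\tau(w'),\tau'(w-w'))\quad\text{for }\|w\|,\|w'\|\le\varepsilon.
$$
Let $a$ and $b$ be allocations of a subset of $N'\cup B$. For such $w$ and $w'$, transitivity and Separability give
$$
(a,\tau(w))\sim(b,\tau(w'))\iff(a,\tau'(w-w'))\sim(b,\tau'(0)).
$$
Thus the left-hand condition depends on $w$ and $w'$ only through $w-w'$. Write $a\simeq b$ if $\|\Phi(a)-\Phi(b)\|\le\varepsilon$ and this condition holds with $w-w'=\Phi(b)-\Phi(a)$. The relation $\simeq$ is symmetric and separable, and has the following properties.

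- (a) If $a\simeq b$ and $\Phi(a)=\Phi(b)$, then $a\sim b$.
- (b) If $a\simeq b\simeq a'$ and $\|\Phi(a)-\Phi(a')\|\le\varepsilon$, then $a\simeq a'$.
- (c) If $a$ and $b$ are sufficiently close, then $a\simeq b$.

Property (a) is immediate. For (b), compare both $a$ and $a'$ with $(b,\tau(0))$. For (c), move one individual at a time, and use Lemma F and (b).

*Step 2. Lifting a tree.* Let $x,y\in J^{N'}$ with $\Phi(x)=\Phi(y)$. The vectors $\phi_i(x_i)-\phi_i(y_i)$ have norm at most $2$ and sum to zero. Move the individuals along segments, one at a time, in the order given by the Steinitz lemma. A fine subdivision gives $y=x^0,x^1,\dots,x^n=x$ such that, with $w_j=\Phi(y)-\Phi(x^j)$,
$$
x^j\simeq x^{j+1},\qquad\|w_j\|\le2r+2,\qquad\|w_j-w_{j+1}\|\le\varepsilon/2.
$$

The union $\mathcal T$ of the segments $[0,w_j]$ is a finite tree. Apply Lemma A to a path that traverses it. We obtain a compact connected set $\mathcal K\subseteq J^B$ that $\Phi-c$ maps onto $\mathcal T$. For $a,b\in\mathcal K$, let $D(a,b)$ be the distance along $\mathcal T$ between their images.

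We claim that $D(a,b)\le\varepsilon$ implies $a\simeq b$. By connectedness and (c), there is a chain $a=a_0,\dots,a_q=b$ in $\mathcal K$ whose consecutive terms are related by $\simeq$ and are at $D$-distance at most $\varepsilon$. Take a shortest chain, and suppose that $q\ge2$.

If $D(a_0,a_2)\le\varepsilon$, then (b) allows us to remove $a_1$. Otherwise, the maximum of $D(a_0,a_j)$ exceeds $\varepsilon$, and so it is attained at some $0<j<q$. The four-point inequality for trees gives
$$
\begin{aligned}
D(a_{j-1},a_{j+1})+D(a_0,a_j)
&\le\max\{D(a_{j-1},a_j)+D(a_0,a_{j+1}),\ D(a_j,a_{j+1})+D(a_0,a_{j-1})\}\\
&\le\varepsilon+D(a_0,a_j).
\end{aligned}
$$
Hence (b) allows us to remove $a_j$. Both cases contradict minimality, which proves the claim.

*Step 3. Closing the loop.* For each $w\in\mathcal T$, choose $\zeta(w)\in\mathcal K$ with image $w$. The relation $\zeta(tw_j)\simeq\zeta(tw_{j+1})$ holds at $t=0$. Suppose that it holds at $t$, and let $(2r+2)|t'-t|\le\varepsilon/2$. The claim and (b) give first $\zeta(t'w_j)\simeq\zeta(tw_{j+1})$, and then $\zeta(t'w_j)\simeq\zeta(t'w_{j+1})$. Hence it holds at $t=1$, and
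$$
(x^j,\zeta(w_j))\simeq(x^{j+1},\zeta(w_j))\simeq(x^{j+1},\zeta(w_{j+1})).
$$
The first and last allocations have the same index, so they are indifferent by (a) and (b). Since $w_0=w_n=0$, we obtain $(y,\zeta(0))\sim(x,\zeta(0))$. Separability gives $x\sim y$. ∎

**Lemma H.** *After a further bounded deletion, there are linear functionals $\lambda_1,\dots,\lambda_d$ on $V$ such that $x\succsim y$ if and only if $\lambda_k(\Phi(x))\ge\lambda_k(\Phi(y))$ for every $k$.*

*Proof.* Within $N'$, choose a small buffer with maps $\sigma$ and $\tau$. Among the others, choose a large buffer $B'$, with its norm and center $c$. Let $N''$ be the remaining set.

*Step 1. Transfer to a convex set.* Put
$$
W=\operatorname{conv}\Phi(J^{N''})+c+\{w\in V\mid\|w\|<1\}.
$$
This set is open and convex. By the Shapley–Folkman lemma, each point of the convex hull is within $2r$ of $\Phi(J^{N''})$. Lemma A therefore gives $W\subseteq\Phi(J^{N''\cup B'})$.

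By Lemma G, $\succsim$ induces a quasi-ordering $\succeq$ on $W$. It has no $(d+1)$-crown, and it is closed by compactness.

Let $a,a'$ have indices $w,w'\in W$. If $t$ is in the domain of $\tau$ and $w+t,w'+t\in W$, then Lemma G and Separability give
$$
w+t\succeq w'+t\iff(a,\tau(t))\succsim(a',\tau(t))\iff w\succeq w'.
$$
By convexity, this extends to every translation that keeps both points in $W$. Hence there is a relatively closed subset $S$ of the open convex set $U=W-W$ such that $w\succeq w'$ if and only if $w-w'\in S$. Transitivity along a segment gives, for positive integers $n$,
$$
v\in U\text{ and }v/n\in S\ \Longrightarrow\ v\in S.\tag{5}
$$

*Step 2. $S$ is locally convex.* Let $C_0$ be the cone generated by the basis in Lemma B. For $v\in C_0\cap U$ and large $n$, put $v_n=n[\Phi(\sigma(v/n))-\Phi(\sigma(0))]$. Monotonicity and Lemma G give $v_n/n\in S$. Since $v_n\to v$, (5) and closedness imply $v\in S$.

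By transitivity, near any point of $U$, adding a small element of $C_0$ preserves membership in $S$. Since $C_0$ has nonempty interior, $S$ is the epigraph of a Lipschitz function $\psi$ near each of its boundary points in $U$.

Suppose that $\psi$ is not convex on a small ball. Along some segment, $\psi$ minus an affine function then vanishes at the endpoints and is positive in between. After a small strictly convex quadratic is added, the maximum is still attained in the interior. Thus some line touches the graph of $\psi$ at a point $q$ and lies strictly above it nearby, on both sides.

We can therefore choose a small $v$ such that $q+jv$ is interior to $S$ for $1\le|j|\le d$. Lower $q$ slightly, so that $q\notin S$ while the points $q+jv$ stay in $S$. Write $q=w-w'$ with $w,w'\in W$. For sufficiently small $v$ and a sufficiently small lowering, the pairs $(w+jv,w'+jv)$, $j=0,\dots,d$, lie in $W$ and form a crown. This contradiction proves local convexity.

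*Step 3. A convex cone represents $\succsim$.* Choose a small open ball $O$ around zero such that $S\cap O$ is convex. Since $0\in S$, convexity and (5) show that $S\cap O=C\cap O$ for a closed convex cone $C\supseteq C_0$.

Let $x,y\in J^{N''}$ and $v=\Phi(x)-\Phi(y)$. Then $x\succsim y$ if and only if $v\in S$. If $v\in C$, then $v\in S$ by (5).

Conversely, let $x\succsim y$. Every allocation on the broken line from $x$ through $x\vee y$ to $y$ is at least as good as $y$. This gives a path in $S$ from $v$ to $0$. Intersect $S$ with the convex hull of the path, and take the connected component that contains the path. It is compact and locally convex, so it is convex by the Tietze–Nakajima theorem. Hence $v/n\in S\cap O$ for large $n$, and $v\in C$.

*Step 4. The cone has at most $d$ facets.* Fix an inner product on $V$. Suppose that $C$ has boundary points $q_0,\dots,q_d$ with unique supporting hyperplanes and distinct inward unit normals $\nu_0,\dots,\nu_d$. Since $C$ is a cone, we may take these points arbitrarily close to zero.

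Choose $\theta<1$ greater than all $\langle\nu_i,\nu_j\rangle$ with $i\ne j$. The tangent cone of $C$ at $q_i$ is a half-space. Hence, for small $t>0$,
$$
q_i+t(\theta\nu_i-\nu_j)\in C\iff i\ne j.
$$
For a fixed $w\in W$, the points $X^j=w-t\nu_j$ and $Y^i=w-q_i-t\theta\nu_i$ then form a $(d+1)$-crown, a contradiction. By Rockafellar's theorem, $C$ is an intersection of at most $d$ half-spaces through the origin. Adding zero functionals if necessary completes the proof. ∎

### A.5 Uniqueness and unbounded domains

In the next lemma, $J$ may also be all of $\mathbb R^\ell$. Lemma B and its proof remain valid in that case.

**Lemma I.** *Let $G$ be a $3d$-stable index with at most $d$ components, and let $\succsim$ be their unanimity rule. Every continuous additive function $F$ that is nondecreasing with respect to $\succsim$ is a constant plus a nonnegative combination of the components. Every finite family of continuous additive functions representing $\succsim$ generates the same cone modulo constants.*

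*Proof.* If $G(u)=0$, then $F(u)=0$. Take three disjoint small buffers, and put $\lambda_j(w)=F(\tau_j(w))-F(\tau_j(0))$. For small vectors with $w_1+w_2+w_3=0$, we have $\sum_j\lambda_j(w_j)=0$. Hence the $\lambda_j$ coincide and are additive near zero. Being continuous at zero, they agree there with a linear functional $\lambda$ on $V$.

Every individual lies outside one of the buffers. Offsetting a short change for that individual by this buffer shows that $F-\lambda\circ G$ is locally constant in each coordinate. It is therefore constant.

A buffer realizes all small vectors of $V$, so $\lambda$ is nonnegative on the vectors of $V$ with nonnegative components. Farkas' lemma gives the first assertion. For another representing family, the corresponding functionals must cut out the same cone in $V$. Farkas' lemma then gives the reverse inclusion. ∎

Modulo constants, a cone of nondecreasing functions contains no line. Consequently, a smallest representing family consists of one function from each extreme ray.

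*Proof of Proposition 1.* Apply Lemma H to each cube $J_n=[-n,n]^\ell$. Outside a set of individuals bounded in terms of $d$, we obtain a representation by $d$ continuous additive functions. They are nondecreasing by Monotonicity. Delete at most $3d^2$ further individuals to make them a $3d$-stable index, and discard redundant components. Let $G^n$ be the resulting index and $E_n$ the set of all deleted individuals. Then $|E_n|$ is at most a number $R(d)$ that depends only on $d$.

Since $N$ is finite, we may pass to a subsequence along which $E_n=E$ and the number of components are constant. The restriction of a later index to an earlier cube represents the same relation with the same number of functions. By Lemma I, it agrees with the earlier index after relabeling and positive affine transformations. Making these adjustments successively gives continuous nondecreasing functions on $\mathbb R^\ell$ that satisfy (1). ∎

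## Appendix B: Proofs of Propositions 2–5

*Proof of Proposition 2.* Take the representation (1). Exchanging the situations of $i,j\notin E$ gives an indifferent allocation, so
$$
g_{k,i}(s)+g_{k,j}(t)=g_{k,i}(t)+g_{k,j}(s).
$$
Thus all $g_{k,i}$ equal one function $g_k$ up to constants. If $x$ and $y$ agree for at least $R(d)$ individuals, a common permutation makes them agree on $E$. This gives (2).

Strong Pareto makes $\sum_kg_k$ strictly increasing. Pigou–Dalton makes each $g_k$ midpoint concave, and hence concave. ∎

*Proof of Proposition 4.* The index $x\mapsto\big(\sum_ig_k(x_i)\big)_k$ is $3d$-stable, since every individual contributes the same span. Apply Lemma I. ∎

*Proof of Proposition 3.* Condition 3 clearly implies condition 2, which implies condition 1 by the argument in Section 3.

Assume condition 1. For each $N$, apply Proposition 2 to a society with $R(d)$ additional members. Existence Independence gives a family $\mathcal G_N$ for which (2) holds throughout $X_N$.

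Fix $N_0$ with $|N_0|>3d$. For any $N$, the family $\mathcal G_{N\cup N_0}$ represents both $\succsim_N$ and $\succsim_{N_0}$. By Proposition 4, it generates the same cone as $\mathcal G_{N_0}$ modulo constants. Hence $\mathcal G_{N_0}$ represents every $\succsim_N$.

Concavity is sufficient for Pigou–Dalton, and it is necessary as in Proposition 2. ∎

*Proof of Proposition 5.* The stated forms satisfy the respective invariance conditions. Conversely, take a smallest representing family, with $k$ members. Under Translation-scale Full Comparability, Proposition 4 shows that each translation permutes its members up to positive affine transformations. Every translation is the $k!$th power of another translation, so this permutation is the identity.

Each member therefore satisfies $g(t+b)=\alpha(b)g(t)+\beta(b)$ for all $t$ and $b$. The continuous, nondecreasing and nonconstant solutions are the positive affine transformations of the functions $\kappa_\theta$ (Aczél 1966, Section 3.1).

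Under Cardinal Full Comparability, the identity $\kappa_\theta(at)=a\kappa_{a\theta}(t)$ and Proposition 4 make the finite set of parameters invariant under multiplication by every $a>0$. This set is therefore $\{0\}$. ∎
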